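\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\newcommand{\I}{{\mathcal I}}
\begin{document}

\title{Global thermodynamic stability of microcanonical and canonical
systems described by the Sharma-Taneja-Mittal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nonadditive entropies, concavity together with super-additivity is
commonly taken to ensure thermodynamic stability. For the
Sharma-Taneja-Mittal entropy $S_{\kappa,r}$ this rule rests on the
analysis, by Scarfone and Wada, of infinitesimal exchanges between two
microcanonical systems. We consider exchanges of any size among any
number of statistically independent systems. In the microcanonical
picture we obtain the necessary and sufficient condition on the sizes
of the systems under which concavity implies stability. For two systems
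it is a weighted form of super-additivity, and ordinary super-additivity
is necessary but not sufficient. In the canonical picture, where the
entropy is not composable, we prove for $r<|\kappa|$ that every
equilibrium whose entropy exceeds an explicit bound is the unique global
maximum. The bound depends neither on the number of systems nor on their
spectra, and it is asymptotically sharp for small deformations. In
particular, all canonical equilibria of the Kaniadakis entropy are stable
for $0.08\leq|\kappa|\leq0.74$. For small $\kappa$ this entropy, although
concave and super-additive, has unstable equilibria up to the entropy
$[1+o(1)]/(512|\kappa|^3)$.
\end{abstract}
\maketitle

\section{Introduction}

An isolated system is in stable equilibrium when no redistribution of
the conserved quantities among its parts increases the entropy. In the
Boltzmann-Gibbs theory this follows from concavity, for any number of
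parts and for transfers of any size \cite{Callen}. The argument uses the
additivity of the entropy. It must therefore be reconsidered for the
nonadditive entropies used to describe power-law distributions, such as
those of Tsallis \cite{Tsallis}, Abe \cite{Abe} and Kaniadakis
\cite{Kaniadakis}. All three belong to the Sharma-Taneja-Mittal family
\cite{STM,Borges,KLS}
\begin{equation}
S_{\kappa,r}(p)=-\sum_{i=1}^W p_i^{1+r}\,
\frac{p_i^\kappa-p_i^{-\kappa}}{2\kappa}\ ,\label{stm}
\end{equation}
where $k_{\rm B}=1$.

Ramshaw \cite{Ramshaw} noticed that concavity does not guarantee
stability for the Tsallis entropy. Wada \cite{Wada1,Wada2} showed that,
for the Tsallis entropy and the microcanonical Kaniadakis entropy, the
stability condition is the positivity of the ordinary heat capacity.
Scarfone and Wada \cite{SW} treated the whole family (\ref{stm}) in the
microcanonical picture. They proved that concavity implies the
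second-order stability conditions of a pair of systems if $r\leq0$, or
if both systems exceed a certain size, and they concluded that concavity
suffices for super-additive systems. Scarfone \cite{Scarfone} reached the
same conclusion for the Sharma-Mittal family. The equilibrium conditions
have since been extended to general composition laws \cite{Biro} and to
group entropies \cite{JJT}.

These stability conditions are local and involve two systems. They also
rely on composability, that is, on the total entropy being a function of
the entropies of the parts. Outside the microcanonical picture, the
entropy (\ref{stm}) is composable only in the Tsallis case \cite{ET}. The
stability of non-composable entropies was left as an open question in
Ref.~\cite{Wada2}, and we know of no later treatment of it for the
family (\ref{stm}).

Here we remove the three restrictions. In the microcanonical picture we
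determine exactly when concavity implies global stability for $N$
different systems. This leads to the maximization of a sum of
convex-concave functions, a type of problem that is hard in general
\cite{Udell}. In the present case a single inequality decides it. In the
canonical picture we prove global stability above an explicit value of
the total entropy, and without any such condition in an explicit region
of the parameters. We also construct unstable equilibria, which show that
this value is asymptotically optimal and that the super-additivity rule
fails there.

Sections 2 and 3 fix the notation for single and composed systems, and
Section 4 defines equilibrium and stability. The results are stated in
Section 5 and specialized to one-parameter entropies in Section 6.
Section 7 concludes. Appendix A collects some elementary properties, and
Appendices B and C contain the proofs for the two pictures.

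\section{The Sharma-Taneja-Mittal entropy}

Since Eq.~(\ref{stm}) is even in $\kappa$, we take $\kappa>0$. We drop
the subscripts of $S$ and put
\begin{equation}
a=\kappa-r\ ,\qquad b=\kappa+r\ .
\end{equation}
We work in the usual parameter region \cite{KLS,SW}, which reads
$0\leq a<1$, $0\leq b<1$, and in which $S(p)$ is concave. We write
\begin{equation}
S=\frac{X-Y}{2\kappa}\ ,\qquad \I=\frac{X+Y}{2}\ ,\qquad
X=\sum_ip_i^{1-a}\ ,\qquad Y=\sum_ip_i^{1+b}\ .\label{XY}
\end{equation}
Note that $0<Y\leq1\leq X$. For $r\leq0$ we have $p^{-a}+p^b\geq2$, and
hence $\I\geq1$.

In the microcanonical picture $p_i=1/W$. We call $t=\ln W$ the
{\em size} of the system and treat it, as usual, as a continuous
variable. Then $S=G(t)$, where
\begin{equation}
G(t)=\frac{e^{at}-e^{-bt}}{2\kappa}\ ,\qquad
J(t)\equiv G'(t)=\I-rS>0\ .\label{G}
\end{equation}
On $t\geq0$ the function $G$ is convex if $r\leq0$ and strictly concave
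if $r=\kappa$. If $0<r<\kappa$, it is concave below and convex above the
point
\begin{equation}
\tilde t=\frac1\kappa\,\ln\frac ba\ .\label{tt}
\end{equation}
The sufficient condition for local stability found in Ref.~\cite{SW} is
that both sizes be at least $\tilde t$.

\section{Composed systems}

Consider $N\geq2$ statistically independent systems with the same
$\kappa$ and $r$, and with distributions $p^{(1)},\ldots,p^{(N)}$. The
sums in Eq.~(\ref{XY}) factorize, so the total entropy is
\begin{equation}
S=\frac{1}{2\kappa}\Big(\prod_jX_j-\prod_jY_j\Big)\ .\label{prod}
\end{equation}
For two systems this is the known rule \cite{SW,KSSW}
\begin{equation}
S_{1\cup2}=S_1\,\I_2+\I_1\,S_2\ ,\label{comp}
\end{equation}
which is super-additive for all distributions when $r\leq0$.

For uniform distributions the sizes add, and $S=G(t_1+\cdots+t_N)$. If
$0<r<\kappa$, the equation $\I=1$ has a unique root $W_{\rm t}>1$. A pair
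is super-additive when both systems have more than $W_{\rm t}$ states
\cite{SW}.

\section{Thermodynamic equilibrium}

In the microcanonical picture, the state of system $j$ is a vector
$x_j=(E_j,V_j,\ldots)$ of additive quantities. It ranges over a convex
set on which $W_j(x_j)\geq1$. An {\em equilibrium} is a configuration of
interior points $\bar x_j$ at which each $W_j$ is differentiable and the
total entropy is stationary at fixed $\sum_jx_j$. This means that
\begin{equation}
\frac{\nabla S_j(\bar x_j)}{J(t_j)}=\nabla\ln W_j(\bar x_j)
=\boldsymbol\beta\ ,\qquad t_j=\ln W_j(\bar x_j)\ ,\label{zero}
\end{equation}
with the same $\boldsymbol\beta=(1/T,P/T,\ldots)$ for all $j$
\cite{Toral,SW}. We assume $W_j(\bar x_j)>1$ and label the systems so that
\begin{equation}
0<t_1\leq t_2\leq\cdots\leq t_N\ .
\end{equation}

In the canonical picture, system $j$ has finitely many states with
energies $E_i^{(j)}$. The systems exchange energy at fixed
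$\sum_{i,j}p^{(j)}_iE^{(j)}_i$ and remain statistically independent, as
in Ref.~\cite{Scarfone}. An {\em equilibrium} is an $N$-tuple of strictly
positive distributions at which Eq.~(\ref{prod}) is stationary under this
constraint:
\begin{equation}
(1-a)\big(p_i^{(j)}\big)^{-a}\prod_{k\neq j}X_k
-(1+b)\big(p_i^{(j)}\big)^{b}\prod_{k\neq j}Y_k
=2\kappa\,\big(\nu_j+\beta E_i^{(j)}\big)\ .\label{caneq}
\end{equation}
Here $\nu_j$ and $\beta$ are Lagrange multipliers. Further linear
constraints can be added without changing the proofs. Product
distributions do not form a convex set, so the concavity of $S(p)$ does
not decide whether a solution of Eq.~(\ref{caneq}) is a maximum.

In both pictures we call an equilibrium {\em stable} if no configuration
obeying the same constraints has a larger total entropy.

\section{Thermodynamic stability}

\subsection{Microcanonical picture}

We say that {\em concavity suffices} at the sizes $t_1,\ldots,t_N$ if
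every equilibrium with these sizes is stable, whatever the concave
functions $S_j(x_j)$ are.

Suppose that $0<r<\kappa$ and $t_2>\tilde t$. Since $J$ increases
strictly to infinity beyond $\tilde t$, there are unique numbers
$v_j>t_j$, $j=2,\ldots,N$, such that
\begin{equation}
\frac{J(v_2)}{J(t_2)}=\cdots=\frac{J(v_N)}{J(t_N)}\ ,\qquad
\sum_{j=2}^N(v_j-t_j)=t_1\ .\label{v}
\end{equation}
The following criterion is proved in Appendix B.

\medskip\noindent
{\bf (I)} {\em Concavity suffices at all sizes if $r\leq0$, and at no
sizes if $r=\kappa$. If $0<r<\kappa$, it suffices if and only if
$t_2>\tilde t$ and}
\begin{equation}
\sum_{j=2}^N\frac{G(v_j)-G(t_j)}{J(t_j)}\geq\frac{G(t_1)}{J(t_1)}\ .
\label{main}
\end{equation}

\medskip
To interpret Eq.~(\ref{main}), take entropies linear in the energy and
$T=1$. The right-hand side is the energy released when the smallest
system is reduced to a single state. The left-hand side is the least
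energy that the others need to restore the total number of states. Thus,
for $t_2>\tilde t$, only one process has to be tested: the complete
emptying of the smallest system.

For $N=2$ the condition $t_2>\tilde t$ is redundant (Appendix B). In the
whole parameter region, concavity then suffices if and only if
\begin{equation}
S_{1\cup2}\geq S_2+\frac{\I_2-rS_2}{\I_1-rS_1}\,S_1\ ,\qquad
W_1\leq W_2\ .\label{two}
\end{equation}
Whenever Eq.~(\ref{two}) holds, the coefficient of $S_1$ is at least
one (Appendix B). Hence the inequality $S_{1\cup2}\geq S_1+S_2$ is
{\em necessary}.

It is not sufficient, even for local stability. Take $\kappa=1/2$ and
$r=1/4$, so that
\begin{equation}
S=W^{1/4}-W^{-3/4}\ ,\qquad \frac{G''}{G'}=\frac{W-9}{4(W+3)}\ .
\end{equation}
The pair $W_1=2$, $W_2=256$ is super-additive, because
$S_{1\cup2}-S_2>4(2^{1/4}-1)>2^{-3/4}=S_1$. If each $S_j$ is linear in
$E_j$ and $T=1$, the second derivative of $\ln(W_1W_2)$ with respect to
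the transferred energy is $-\sum_jG''(t_j)/G'(t_j)>7/20-1/4>0$. The
equilibrium is a local minimum, and it remains one when the $S_j$ are
made slightly strictly concave. The rule of Ref.~\cite{SW} must therefore
be read with the hypothesis $W_1,W_2>W_{\rm t}$ under which it was
derived, and not with the bare super-additivity inequality.

Criterion (I) also gives the optimal size thresholds. Let $0<r<\kappa$,
and let $\tau_N$ and $\tau_\infty$ be the unique positive roots of
\begin{equation}
(N-1)\,G\Big(\frac{N\tau_N}{N-1}\Big)=N\,G(\tau_N)\ ,\qquad
\tau_\infty\,J(\tau_\infty)=G(\tau_\infty)\ .\label{tau}
\end{equation}

\medskip\noindent
{\bf (II)} {\em Concavity suffices for any $N$ systems whose sizes are
all at least $\tau_N$. It does not suffice for $N$ systems of equal size
$t<\tau_N$. Moreover,}
\begin{equation}
\tilde t<\ln W_{\rm t}=\tau_2<\tau_3<\cdots<\tau_\infty\ ,\qquad
\tau_N>\Big(1-\frac1N\Big)\tau_\infty\ .\label{chain}
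\end{equation}

\medskip
For two systems, the hypothesis $W_1,W_2>W_{\rm t}$ thus gives global
and not merely local stability. For three systems it does not. If
$\tau_2<t<\tau_3$, three systems of size $t$ can be metastable although
each pair of them is stable. The smallest threshold valid for all $N$ is
$\tau_\infty$.

The difference can be large. For $r=\kappa/2$ and $\zeta=W^{2\kappa}$,
the equations for $\tau_2$ and $\tau_\infty$ become
$\zeta+1=2\zeta^{3/4}$ and $(\zeta+3)\ln\zeta=4(\zeta-1)$. Their roots
$\zeta>1$ lie in $(11,12)$ and $(36,37)$, so
$e^{\tau_\infty}>3^{1/(2\kappa)}\,W_{\rm t}$.

\subsection{Canonical picture}

Let $r<\kappa$, that is, $a>0$. Define
\begin{equation}
m=\min_{\gamma}\ \sup_{0<p\leq1}\ p^a\,(p^b-\gamma)^2\ ,\qquad
M=\frac{(1+b)^2}{a(1-a)}\,m\ .\label{M}
\end{equation}
The choice $\gamma=1/2$ shows that $m\leq1/4$, and the exact value is
given in Appendix A. Let $S_{\rm c}$ be the supremum of the total
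entropies of the unstable equilibria, taken over all $N$ and all spectra,
with $S_{\rm c}=0$ if there are none. In Appendix C we prove the
following two statements.

\medskip\noindent
{\bf (III)} {\em Every canonical equilibrium whose total entropy
satisfies
\begin{equation}
S\geq\frac{(M+1)^2}{2\kappa}\label{bound}
\end{equation}
is the unique global maximum under its constraints. If $r\leq0$ and
$M<1$, the same holds for every canonical equilibrium.}

\medskip\noindent
{\bf (IV)} {\em If $\kappa\to0$ and $a/b$ tends to a limit in
$(0,\infty)$, then
\begin{equation}
S_{\rm c}=[1+o(1)]\,\frac{M^2}{2\kappa}\ .\label{sharp}
\end{equation}
This asymptotic value is reached by super-additive pairs of identical
systems that are unstable against arbitrarily small perturbations.}

\medskip
In contrast with (II), the condition (\ref{bound}) involves only the
whole system, and some of the parts may be arbitrarily small. Statement
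(IV) shows that concavity and super-additivity do not imply even local
stability once composability is lost.

\section{Examples}

\subsection{Tsallis entropy}

The Tsallis entropy $(\sum_ip_i^q-1)/(1-q)$ with $0<q<1$ corresponds to
$a=1-q$ and $b=0$. Concavity always suffices. Since $M=0$, all canonical
equilibria are stable as well. This case is known through the concavity
of the R\'enyi entropy (cf.\ Ref.~\cite{Ramshaw}) and serves as a check.
For $1<q<2$ we have $a=0$. Then concavity suffices at no sizes, and (III)
does not apply.

\subsection{Abe entropy}

Here $a=1-1/q$ and $b=q-1$, with $1<q<2$. Thus $0<r<\kappa$, and
(I)--(IV) all apply. As $q\to1$ we have $r=\kappa^2/2+O(\kappa^4)$ and
\begin{equation}
\frac{1}{\kappa^2}\Big[\frac{G(t)}{t}-1\Big]\to\frac{t^2}{6}-\frac t2\ .
\end{equation}
By Eq.~(\ref{tau}), $G(t)/t$ takes equal values at $\tau_N$ and at
$N\tau_N/(N-1)$. The limiting parabola is symmetric about $t=3/2$, and
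the sign change that defines $\tau_N$ is unique (Appendix A). Hence
\begin{equation}
\tau_N\to\frac{3(N-1)}{2N-1}\ .
\end{equation}
The thresholds stay distinct however small the deformation is.

\subsection{Kaniadakis entropy}

For $r=0$ we have $a=b=\kappa$. The entropy is super-additive for all
distributions, and in the microcanonical picture concavity always
suffices. In the canonical picture Appendix A gives $m=1/16$, so that
\begin{equation}
M=\frac{(1+\kappa)^2}{16\,\kappa(1-\kappa)}\ .
\end{equation}
The condition $M<1$ reads $17\kappa^2-14\kappa+1<0$. Every canonical
equilibrium of any number of systems is therefore stable when
\begin{equation}
\frac{7-4\sqrt2}{17}<\kappa<\frac{7+4\sqrt2}{17}\ ,\label{window}
\end{equation}
an interval that contains $[0.08,0.74]$. On the other hand, by (IV),
unstable equilibria exist for all sufficiently small $\kappa>0$, and
\begin{equation}
S_{\rm c}=\frac{1+o(1)}{512\,\kappa^3}\qquad(\kappa\to0)\ .
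\end{equation}
This does not conflict with the stability of the Boltzmann-Gibbs limit,
because the number of states of the unstable systems diverges as
$\kappa\to0$.

\section{Concluding remarks}

We have studied the global stability of $N$ independent systems
described by the Sharma-Taneja-Mittal entropy.

In the microcanonical picture, criterion (I) settles when concavity
implies stability, for all admissible parameters, all $N$ and all sizes.
The threshold $W_{\rm t}$ of Scarfone and Wada is the first member of an
increasing sequence of optimal thresholds.

In the canonical picture, super-additivity does not ensure stability,
but for $r<\kappa$ a sufficiently large total entropy does. The required
entropy has been found to leading order, including the constant, for
small deformations. We have not determined $S_{\rm c}$ for every finite
$\kappa$, and we do not claim that the interval (\ref{window}) is the
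largest possible.

\appendix
\section{}

In this Appendix we collect the properties of $G$, $\tau_N$ and $m$ that
are needed in the proofs.

{\em The function $G$.} Let $0<r<\kappa$, and put $L=\ln J$ and
$c=L'=G''/G'$. From Eqs.~(\ref{G}) and (\ref{tt}),
\begin{equation}
c(t)=\kappa\tanh\big[\kappa(t-\tilde t/2)\big]-r\ ,\qquad
c'=Q(c)>0\ ,\qquad Q(c)\equiv\kappa^2-(c+r)^2\ .\label{ric}
\end{equation}
Thus $c$ is increasing, and it vanishes at $\tilde t$. Furthermore,
\begin{equation}
c(s-y)+c(s+y)=\frac{2\kappa\sinh[\kappa(2s-\tilde t)]}
{\cosh[\kappa(2s-\tilde t)]+\cosh(2\kappa y)}-2r\ .\label{sum}
\end{equation}
As a function of $y\geq0$, this is either everywhere negative or strictly
decreasing. Taking $s=(t_1+t_2)/2$ with $t_1\leq t_2$, we obtain
\begin{align}
c(t_1)+c(t_2)\leq0\quad&\Longrightarrow\quad
c(t_1-y)+c(t_2+y)<0\ \ \text{for all }y>0\ ,\label{p1}\\
c(t_1)+c(t_2)>0\quad&\Longrightarrow\quad J(t_1)\leq J(t_2)\ .\label{p2}
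\end{align}
For Eq.~(\ref{p2}), note that $L(t_2)-L(t_1)$ is the integral of
Eq.~(\ref{sum}) over $0\leq y\leq(t_2-t_1)/2$.

{\em The thresholds.} Still for $0<r<\kappa$, the function $tJ-G$
vanishes at $0$, has derivative $tG''$, and tends to infinity. It
therefore has exactly one positive zero $\tau_\infty$. The function
$g(t)=G(t)/t$ decreases strictly before $\tau_\infty$ and increases
strictly after it.

Consequently, the difference $g(Nt/(N-1))-g(t)$ is negative for
$t\leq(1-1/N)\tau_\infty$, positive for $t\geq\tau_\infty$, and strictly
increasing in between. It has a unique zero $\tau_N$, which lies strictly
between these two points, and
\begin{equation}
(N-1)\,G\Big(\frac{Nt}{N-1}\Big)\geq N\,G(t)
\quad\Longleftrightarrow\quad t\geq\tau_N\ .\label{eqsize}
\end{equation}
The point $(N+1)\tau_N/N$ lies strictly between $\tau_N$ and
$N\tau_N/(N-1)$, at which $g$ has equal values. So $g$ is smaller there,
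which gives $\tau_N<\tau_{N+1}$. Finally, Eq.~(\ref{comp}) gives
$G(2t)=2G(t)\,\I$, and so $\tau_2=\ln W_{\rm t}$.

{\em The constant $m$.} If $b=0$, then $m=0$. If $a,b>0$, put
$\sigma=a/b$ and $z=p^b$. Then
$m=\min_{0\leq\gamma\leq1}\max_{0\leq z\leq1}z^\sigma(z-\gamma)^2$, which
is continuous in $\sigma$. The maximum over $z$ is attained at $z=1$ or at
$z_0=\sigma\gamma/(\sigma+2)$. As $\gamma$ goes from $0$ to $1$, the value
at $z=1$ decreases to zero and the value at $z_0$ increases from zero.
The optimal $\gamma\in(0,1)$ is therefore fixed by
\begin{equation}
m=(1-\gamma)^2=z_0^\sigma\,(z_0-\gamma)^2\ .\label{equi}
\end{equation}
For $\sigma=1$ we get $\gamma=3/4$, $z_0=1/4$ and $m=1/16$.

\section{}

In this Appendix we prove (I), Eq.~(\ref{two}) and (II).

\subsection*{Reduction to an inequality}

Define
\begin{equation}
\Phi(u)=\sum_{j=1}^N\frac{G(u_j)-G(t_j)}{J(t_j)}\ ,\qquad
D(u|t)=\int_t^u\Big[\frac{J(s)}{J(t)}-1\Big]ds\ ,
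\end{equation}
and let $\Delta$ be the simplex $u_j\geq0$, $\sum_ju_j=\sum_jt_j$. On
$\Delta$ we have $\Phi(u)=\sum_jD(u_j|t_j)$. We first show that
\begin{equation}
\text{concavity suffices}\quad\Longleftrightarrow\quad
\Phi\geq0\ \text{on}\ \Delta\ .\label{red}
\end{equation}

Suppose that $\Phi\geq0$ on $\Delta$. Take any configuration with
$\sum_jx_j=\sum_j\bar x_j$, and put $u_j=\ln W_j(x_j)$. Concavity and
Eq.~(\ref{zero}) give
$G(u_j)-G(t_j)\leq J(t_j)\,\boldsymbol\beta\cdot(x_j-\bar x_j)$, whence
$\Phi(u)\leq0$. If $\sum_ju_j>\sum_jt_j$, scaling $u$ down to $\Delta$
would produce a point with $\Phi<0$. So $\sum_ju_j\leq\sum_jt_j$, and the
equilibrium is stable.

Conversely, let $\Phi(u)<0$ at some $u\in\Delta$. By continuity we may
assume that all $u_j>0$. Take $S_j=J(t_j)E_j$ on
$0\leq E_j<\sup G/J(t_j)$. The sizes $t_j$ then form an equilibrium with
$T=1$. The sizes $u_j$ give the same total entropy with a total energy
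lower by $|\Phi(u)|$. Distributing this surplus among the systems raises
the entropy, so the equilibrium is unstable. This proves
Eq.~(\ref{red}). The instability survives if we subtract
$\epsilon|x_j-\bar x_j|^2$ from $S_j$, with $\epsilon$ small, and restrict
the domain to $S_j\geq0$. Requiring strict concavity would therefore not
change the result.

If $r\leq0$, then $G$ is convex and $D\geq0$. If $r=\kappa$, then
$D(u|t)<0$ for $u\neq t$. This proves (I) in these two cases. It also
proves the criterion (\ref{two}) there, since Eq.~(\ref{two}) says that
$\Phi(0,t_1+t_2)\geq0$. For $r\leq0$, convexity also gives
$J(t_2)\geq J(t_1)$. From now on $0<r<\kappa$.

\subsection*{Necessity}

Suppose that $t_2\leq\tilde t$, so that $c(t_1)+c(t_2)\leq0$. Along the
line $(t_1-y,t_2+y,t_3,\ldots,t_N)$,
\begin{equation}
\frac{d\Phi}{dy}=\frac{J(t_2+y)}{J(t_2)}-\frac{J(t_1-y)}{J(t_1)}\ .
\end{equation}
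The logarithm of the ratio of the two terms is
$\int_0^y[c(t_2+s)+c(t_1-s)]\,ds$, which is negative by Eq.~(\ref{p1}).
Hence $\Phi<0$ for $0<y\leq t_1$, and the condition $t_2>\tilde t$ is
necessary. For $N=2$, the choice $y=t_1$ shows that Eq.~(\ref{two}) by
itself implies $t_2>\tilde t$.

Equation (\ref{main}) says that $\Phi(0,v_2,\ldots,v_N)\geq0$, so it is
necessary too.

\subsection*{Sufficiency}

Assume $t_2>\tilde t$ and Eq.~(\ref{main}).

{\em Step 1: a distinguished curve.} For
$\lambda\geq\lambda_0\equiv L(\tilde t)-L(t_2)$ and $j\geq2$, define
$u_j\geq\tilde t$ by $L(u_j)=L(t_j)+\lambda$. The quantity
$y=\sum_{j\geq2}(u_j-t_j)$ increases strictly with $\lambda$, from some
$y_0<0$ to infinity. We use $y\in[y_0,t_1]$ as the parameter and put
$u_1=t_1-y$. This gives a continuous curve $u(y)$ in $\Delta$, smooth for
$y>y_0$, with $u(0)=(t_1,\ldots,t_N)$ and $u(t_1)=(0,v_2,\ldots,v_N)$.

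For $y>y_0$ write
\begin{equation}
c_j=c(u_j)\ ,\qquad \frac{1}{\bar c}=\sum_{j\geq2}\frac1{c_j}\ ,\qquad
\theta_j=\frac{\bar c}{c_j}\quad(j\geq2)\ .
\end{equation}
For $j\geq2$ we have $c_j\geq\bar c>0$ and $du_j/dy=\theta_j$. Also
$\sum_{j\geq2}\theta_j=1$ and $d\lambda/dy=\bar c$. The function
$f(y)=\Phi(u(y))$ has derivative $f'=e^\lambda-J(u_1)/J(t_1)$, which has
the same sign as
\begin{equation}
h(y)=\lambda-L(u_1)+L(t_1)\ .
\end{equation}
We have $f(0)=h(0)=0$ and, by Eq.~(\ref{ric}),
\begin{equation}
h'=\bar c+c_1\ ,\qquad h''=\sum_{j\geq2}\theta_j^3\,Q(c_j)-Q(c_1)\ .
\end{equation}
Since $r>0$, the function $Q$ decreases on the positive axis, so
$0<Q(c_j)\leq Q(\bar c)$ for $j\geq2$. At any zero of $h'$, therefore,
\begin{equation}
h''\leq Q(\bar c)-Q(-\bar c)=-4r\bar c<0\ .
\end{equation}
It follows that $h'$ has at most one zero, and that it is positive before
this zero and negative after it.

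If $h'(0)\leq0$, then $h<0$ on $(0,t_1]$ and $f(t_1)<0$, contrary to
Eq.~(\ref{main}). So $h'(0)>0$. This has three consequences.

First, $h'>0$ on $(y_0,0]$, so that
\begin{equation}
h(y)<0\qquad\text{for }y_0\leq y<0\ .\label{hneg}
\end{equation}
Second, $c(t_1)+c(t_2)\geq h'(0)>0$. Equation (\ref{p2}) and
$t_2>\tilde t$ then give
\begin{equation}
J(t_1)\leq J(t_2)\leq\cdots\leq J(t_N)\ .\label{order}
\end{equation}
This proves the remark that follows Eq.~(\ref{two}). Third, on $[0,t_1]$
the function $f$ first increases and then possibly decreases, so
$f\geq\min\{f(0),f(t_1)\}=0$ there.

For $j\geq2$ the functions $D(\cdot|t_j)$ are convex and increasing on
$[t_j,\infty)$, and they have equal slopes at the points $u_j(y)$. For
$y\geq0$ these points thus minimize $\sum_{j\geq2}D(t_j+y_j|t_j)$ among
all $y_j\geq0$ with $\sum_{j\geq2}y_j\geq y$. From $f\geq0$ we conclude that
\begin{equation}
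D(t_1-y|t_1)+\sum_{j\geq2}D(t_j+y_j|t_j)\geq0\qquad
\text{if }0\leq y\leq t_1,\ \ y_j\geq0,\ \ \sum_{j\geq2}y_j\geq y\ .
\label{single}
\end{equation}

{\em Step 2: the smallest system does not grow.} Let $u$ now be a
minimizer of $\Phi$ on $\Delta$. By Eq.~(\ref{order}) and the
rearrangement inequality, we may assume $u_1\leq\cdots\leq u_N$.

Suppose that $u_1>t_1$. Then $u$ is an interior point of $\Delta$, so
$L(u_j)-L(t_j)$ has the same value $\lambda$ for all $j\geq1$. The second
derivative of $\Phi$ in the direction $(1,-1,0,\ldots,0)$ equals
$e^\lambda[c(u_1)+c(u_2)]$ and must be nonnegative. Hence
$u_2\geq\tilde t$. So $u$ lies on the curve of Step 1, at $y=t_1-u_1<0$,
and $h(y)=0$. This contradicts Eq.~(\ref{hneg}). Therefore $u_1\leq t_1$.

{\em Step 3: several systems shrink.} Let the index $l$ run over the
systems with $u_l<t_l$, and the index $k$ over those with $u_k>t_k$. By
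Step 2, $k\neq1$. If there are no such systems, then $\Phi(u)=0$.
Otherwise put $\omega_l=(t_l-u_l)/\sum_k(u_k-t_k)$, so that
$\sum_l\omega_l=1$. Convexity gives
$D(t_k+\omega_l(u_k-t_k)|t_k)\leq\omega_lD(u_k|t_k)$, and hence
\begin{equation}
\Phi(u)\geq\sum_l\Big[D(u_l|t_l)
+\sum_kD\big(t_k+\omega_l(u_k-t_k)\big|t_k\big)\Big]\ .\label{split}
\end{equation}
Put $\hat u_l=\min\{u_l,t_1\}$. Since $L$ is convex and
$J(t_1)\leq J(t_l)$, we have $J\leq J(t_l)$ on $[t_1,t_l]$. Therefore
\begin{equation}
D(u_l|t_l)=\int_{u_l}^{t_l}\Big[1-\frac{J(s)}{J(t_l)}\Big]ds
\geq\int_{\hat u_l}^{t_1}\Big[1-\frac{J(s)}{J(t_1)}\Big]ds
=D(\hat u_l|t_1)\ .
\end{equation}
Moreover, $t_1-\hat u_l\leq t_l-u_l=\sum_k\omega_l(u_k-t_k)$. By
Eq.~(\ref{single}), every bracket in Eq.~(\ref{split}) is nonnegative.
Thus $\min_\Delta\Phi\geq0$, which completes the proof of (I).

\subsection*{Thresholds}

For two systems of size $\tau_2$, Eq.~(\ref{two}) holds with equality.
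As shown above, this implies $\tau_2>\tilde t$. Together with Appendix A,
this proves Eq.~(\ref{chain}).

For $N$ equal sizes $t>\tilde t$ we have $v_j=Nt/(N-1)$, and
Eq.~(\ref{main}) becomes Eq.~(\ref{eqsize}). So concavity suffices at
equal sizes exactly when $t\geq\tau_N$.

Finally, let the sizes be arbitrary, with $t_1\geq\tau_N$. Because $L$ is
convex, $D(t+y|t)$ increases with $t$ for $y\geq0$. Applying this and then
Jensen's inequality, we get
\begin{equation}
\Phi(0,v_2,\ldots,v_N)\geq D(0|t_1)
+(N-1)\,D\Big(\frac{Nt_1}{N-1}\Big|t_1\Big)\geq0\ ,
\end{equation}
where the last step is Eq.~(\ref{eqsize}). By (I), this proves (II).

\section{}

In this Appendix we prove (III) and (IV). We write $X=\prod_jX_j$,
$Y=\prod_jY_j$ and $F=2\kappa S=X-Y$.

\subsection*{Second variation}

For a positive distribution $p$, put $w_i=p_i^{-a}$ and $z_i=p_i^b$, and
let $\langle\cdot\rangle$ be the average with respect to $p$. Perturb
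each system along a straight line, $p_i\to p_i(1+\epsilon\phi_i)$, with
$\langle\phi\rangle=0$. The vector $\phi$ may depend on the system, and it
is nonzero for at least one of them. Primes now denote derivatives at
$\epsilon=0$. For system $j$,
\begin{equation}
\begin{aligned}
X_j'&=(1-a)\langle w\phi\rangle\ ,&\qquad
X_j''&=-a(1-a)\langle w\phi^2\rangle\equiv-K_jX_j\ ,\\
Y_j'&=(1+b)\langle z\phi\rangle\ ,&
Y_j''&=b(1+b)\langle z\phi^2\rangle\geq0\ .
\end{aligned}\label{der}
\end{equation}
For a set $H$ of systems, let $X_H$ and $Y_H$ be the products over $H$,
and let $K_H=\sum_{j\in H}K_j$. The sum $K$ over all systems is positive.
The key estimate is
\begin{equation}
(Y_H')^2\leq M\,X_HK_H\ ,\label{key}
\end{equation}
with a constant that does not depend on the number of systems in $H$.

To prove it, define for any positive distribution
\begin{equation}
\rho=\frac{\langle z/w\rangle^2}{\langle1/w\rangle}\ ,\qquad
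\delta=\min_\gamma\big\langle(z-\gamma)^2/w\big\rangle
=\langle z^2/w\rangle-\rho\ .
\end{equation}
By Eq.~(\ref{M}), $0\leq\delta\leq m$. Since
$\langle z\phi\rangle=\langle(z-\gamma)\phi\rangle$, the Cauchy-Schwarz
inequality gives
\begin{equation}
(Y_j')^2\leq C\,\delta_jX_jK_j\ ,\qquad C=\frac{(1+b)^2}{a(1-a)}\ .
\end{equation}
Both $z$ and $1/w$ are nondecreasing functions of $p$. The inequalities
of Chebyshev and Jensen therefore give
$\rho_j\geq Y_j^2\langle1/w\rangle\geq Y_j^2/X_j$. Now apply the
Cauchy-Schwarz inequality to $Y_H'=\sum_jY_j'\prod_{k\neq j}Y_k$, with all
indices in $H$:
\begin{equation}
(Y_H')^2\leq CK_HX_H\sum_j\delta_j\prod_{k\neq j}\frac{Y_k^2}{X_k}
\leq CK_HX_H\Big[\prod_j(\rho_j+\delta_j)-\prod_j\rho_j\Big]\ .
\end{equation}
The quantities $\rho$ and $\rho+\delta=\langle z^2/w\rangle$ are
multiplicative over independent systems. The last bracket is therefore
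the value of $\delta$ for the product distribution, and it is at most
$m$. This proves Eq.~(\ref{key}).

Divide the systems into a group $+$, with $Y_j'\geq0$, and a group $-$,
with $Y_j'<0$. An empty group has $X_H=Y_H=1$ and $K_H=0$. Put
$\xi=Y_+'\geq0$ and $\eta=-Y_-'\geq0$. Within each group the first
derivatives have the same sign, so $Y_\pm''\geq0$. Hence
$Y''\geq-2\xi\eta$. Also $(\ln X)''\leq-K$, that is,
$X''\leq-XK+(X')^2/X$. If $F'=0$, then $X'=Y'$, and we obtain
\begin{equation}
F''\leq-XK+2\xi\eta+\frac{(Y')^2}{X}\ .\label{Fpp}
\end{equation}
By Eq.~(\ref{key}), $2\xi\eta\leq2M\sqrt{XK_+K_-}\leq M\sqrt X\,K$ and
$(Y')^2\leq MXK$. Therefore
\begin{equation}
F'=0\ \ \text{and}\ \ X>(M+1)^2\quad\Longrightarrow\quad
F''\leq-K\big(X-M\sqrt X-M\big)<0\ .\label{loc1}
\end{equation}

For $r\leq0$ there is a second estimate. We have $Y'=\xi Y_--\eta Y_+$.
Suppose that $Y'\geq0$; the other case follows by exchanging the two
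groups. From $Y_-\leq1$ and $X_++Y_+\geq2$ we get
$0\leq Y'\leq(\xi-\eta)+(X_+-1)\eta$. The Cauchy-Schwarz inequality gives
\begin{equation}
(Y')^2\leq X_+\big[(\xi-\eta)^2+(X_+-1)\eta^2\big]
\leq X\big(\xi^2+X_+\eta^2-2\xi\eta\big)\ .
\end{equation}
Inserting this in Eq.~(\ref{Fpp}) and using Eq.~(\ref{key}), we find
\begin{equation}
F'=0\ \ \text{and}\ \ r\leq0\quad\Longrightarrow\quad
F''\leq-XK+\xi^2+X_+\eta^2\leq-(1-M)XK\ .\label{loc2}
\end{equation}

\subsection*{From local to global stability}

We use a continuity argument of the kind familiar from the theory of
locally convex sets \cite{Tietze}. Let $\Omega$ be the product of the $N$
probability simplices, and let ${\bf p}\in\Omega$ be an equilibrium. Under
the hypothesis (\ref{bound}), let $U\subset\Omega$ be the set where
$X>(M+1)^2$. Under the hypothesis $r\leq0$, $M<1$, let $U=\Omega$.

In both cases $U$ is relatively open and contains the closed set
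$\Gamma=\{F\geq F({\bf p})\}$. By Eqs.~(\ref{loc1}) and (\ref{loc2}),
$F'=0$ implies $F''<0$ at every strictly positive point of $U$. Consider
a nondegenerate segment in $U$ with at least one strictly positive
endpoint. Its interior points are strictly positive, so $F$ has no
interior minimum on it. If its endpoints lie in $\Gamma$, the whole
segment therefore lies in $\Gamma$.

Suppose that some ${\bf q}\neq{\bf p}$ in $\Gamma$ obeys the same
constraints as ${\bf p}$. Let ${\bf e}$ be the $N$-tuple of uniform
distributions. For $0\leq s\leq1$ put
${\bf p}_s=(1-s){\bf e}+s{\bf p}$ and ${\bf q}_s=(1-s){\bf e}+s{\bf q}$.
Mixing with the uniform distribution does not decrease $X_j$ and does not
increase $Y_j$. So ${\bf p}_s,{\bf q}_s\in\Gamma$.

The set of those $s$ for which the segment $[{\bf p}_s,{\bf q}_s]$ lies in
$\Gamma$ is closed and contains $0$. It is also open in $[0,1]$, because
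nearby segments lie in $U$ and hence in $\Gamma$. It thus contains $s=1$,
so $F\geq F({\bf p})$ on $[{\bf p},{\bf q}]$. This segment obeys the
constraints, so along it $F'=0$ at ${\bf p}$, and hence $F''<0$ there.
This contradiction proves (III).

\subsection*{Unstable equilibria}

Let $\kappa\to0$ with $a/b\to\sigma\in(0,\infty)$. Let $m_0$, $\gamma$ and
$z_0$ be the constants of Eq.~(\ref{equi}) for this $\sigma$. Then
$aM\to m_0>0$ and $M\to\infty$. The upper bound in Eq.~(\ref{sharp})
follows from (III).

For the lower bound fix $\vartheta\in(0,1)$. Since $z_0<\gamma<1$, there
is a $\mu\in(0,1)$ such that
\begin{equation}
\mu\,(1-\gamma)+(1-\mu)\,z_0^\sigma(z_0-\gamma)=0\ .\label{mu}
\end{equation}
Consider a system with three levels, of degeneracies $n_l$ and total
probabilities $\mu_l$ given by
\begin{equation}
\begin{aligned}
n_1&=\lceil1/\kappa\rceil\ ,&\quad
n_2&=\big\lceil z_0^{-1/b}\big\rceil\ ,&\quad
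n_3&=\big\lceil(\vartheta M/\kappa)^{1/a}\big\rceil\ ,\\
\mu_1&=(1-\kappa)\mu\ ,&\mu_2&=(1-\kappa)(1-\mu)\ ,&\mu_3&=\kappa\ .
\end{aligned}
\end{equation}
Each state of level $l$ has probability $\mu_l/n_l$. Denote the sums
(\ref{XY}) for this distribution by $X_*$ and $Y_*$. As $\kappa\to0$,
\begin{equation}
z_1\to1\ ,\quad w_1\to1\ ,\quad z_2\to z_0\ ,\quad w_2\to z_0^{-\sigma}\ ,
\quad X_*\sim\mu_3w_3\sim\vartheta M\ .
\end{equation}
Assign the energies $E_l=(1-a)X_*w_l-(1+b)Y_*z_l$. Two copies of this
system then satisfy Eq.~(\ref{caneq}) with $\beta=1/(2\kappa)>0$. The
total entropy is $(X_*^2-Y_*^2)/(2\kappa)\sim\vartheta^2M^2/(2\kappa)$. For
small $\kappa$ the pair is super-additive by Eq.~(\ref{comp}), because
$\I\to\infty$.

We choose $\phi$ constant on each level. Put $\phi_1=1-\gamma$, and fix
$\phi_2$ and $\phi_3$ by $\langle\phi\rangle=\langle w\phi\rangle=0$. With
$\psi=\mu_3w_3\phi_3$, these two conditions read
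\begin{equation}
\mu_2\phi_2+\psi/w_3=-\mu_1\phi_1\ ,\qquad
w_2\mu_2\phi_2+\psi=-w_1\mu_1\phi_1\ .
\end{equation}
Since $w_3\to\infty$, they have a unique solution for small $\kappa$, and
$\psi$ stays bounded. By Eq.~(\ref{mu}),
$\phi_2\to z_0^\sigma(z_0-\gamma)$. Moreover, $\phi_3\to0$ and
$\mu_3w_3\phi_3^2=\psi\phi_3\to0$. Equation (\ref{equi}) now gives
\begin{equation}
\langle z\phi\rangle=\langle(z-\gamma)\phi\rangle\to m_0\ ,\qquad
\langle w\phi^2\rangle\to m_0\ ,
\end{equation}
while $\langle z\phi^2\rangle$ stays bounded.

Perturb the first copy by $\epsilon\phi$ and the second by
$-\epsilon\phi$. The total energy is unchanged, and $F'=0$. By
Eq.~(\ref{der}),
\begin{equation}
\tfrac12F''=X_*X_*''-(X_*')^2-Y_*Y_*''+(Y_*')^2\ \to\
-\vartheta m_0^2+m_0^2>0\ .
\end{equation}
For all small $\kappa$ the equilibrium is therefore unstable against
arbitrarily small perturbations. Hence
$\liminf2\kappa S_{\rm c}/M^2\geq\vartheta^2$. Letting $\vartheta\to1$
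proves (IV).

\end{document}
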